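\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bP{{\mathbb P}} \def\bE{{\mathbb E}}
\def\bR{{\mathbb R}} \def\bZ{{\mathbb Z}}
\def\sE{{\cal E}} \def\sL{{\cal L}}
\def\al{\alpha} \def\lam{\lambda} \def\eps{\varepsilon} \def\vp{\varphi}
\def\la{\langle} \def\ra{\rangle}
\def\Var{\operatorname{Var}}
\def\med{\medskip\noindent}

\title{A short proof of the parabolic Harnack inequality and heat kernel
estimates for long range random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Barlow--Bass--Kumagai
characterizations of the parabolic Harnack inequality and of stable-like
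heat kernel bounds on graphs, assuming only volume doubling. It uses no
Davies method, weighted Poincar\'e inequality, H\"older estimate or
De Giorgi--Moser iteration. We also show that one of the original
implications needs a small correction.
\end{abstract}

\section{Introduction}

The subject of this paper is the work of Barlow, Bass and Kumagai
\cite{BBK} on random walks whose jumps may be arbitrarily long. Our aim is
to reprove its three main theorems by elementary means.

For diffusions on manifolds and for nearest neighbor walks, the parabolic
Harnack inequality is equivalent to Gaussian heat kernel bounds, and also to
volume doubling together with a Poincar\'e inequality \cite{Gr,SC,Del}. For
jump kernels comparable to $|x-y|^{-d-\al}$, the Harnack inequality and
polynomial heat kernel bounds were obtained in \cite{BL,CK}. It was shown in
\cite{BBK} that for long range walks these two properties are different, and
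each was characterized in terms of the jump kernel. Chen, Kumagai and Wang
\cite{CKW1,CKW2} extended this to metric measure spaces, and Malmquist
\cite{Ma} transferred their results to doubling graphs. Murugan \cite{Mu}
has recently simplified one of the hypotheses in \cite{CKW1}, while relying
on the existing characterizations. An analytic proof of the Harnack
inequality in $\bR^d$ is due to Kassmann and Weidner \cite{KW}.

All these proofs need substantial machinery. The argument of \cite{BBK} first
imports the full off-diagonal upper bound from \cite{BL,CK}. It then uses a
weighted Poincar\'e inequality, a lower bound from \cite{BBCK}, and balayage.
The later proofs go through iterations of De Giorgi or Moser type. Here the
Harnack inequality is reached through three differential inequalities for
the heat kernel killed outside a finite ball, followed by the choice of a
maximum point. The off-diagonal upper bound is not needed for this, and
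comes out afterwards in a few lines.

\medskip
Let $G$ be an infinite, connected, locally finite graph with graph distance
$d$, and write $x\sim y$ if $d(x,y)=1$. Let $J\ge0$ be a symmetric function
on $G\times G$ which vanishes on the diagonal, and let $\mu$ be a measure on
$G$. Throughout we assume
\[
 C_J^{-1}\le \sum_y J(x,y)\le C_J,\qquad C_M^{-1}\le\mu_x\le C_M,
 \qquad x\in G .
\]
For real $r\ge0$ put $B(x,r)=\{y:d(x,y)\le r\}$ and $V(x,r)=\mu(B(x,r))$.
Norms and inner products are taken with respect to $\mu$. Set
\begin{align*}
 \sL f(x)&=\frac1{\mu_x}\sum_y (f(y)-f(x))J(x,y),\\
 \sE(f,g)&=\frac12\sum_{x,y}(f(x)-f(y))(g(x)-g(y))J(x,y),
\end{align*}
so that $\la\sL f,g\ra=-\sE(f,g)$ if $f$ is bounded and $g$ has finite
support. Let $X$ be the Markov chain with generator $\sL$, with semigroup
$P_t$ and heat kernel $p_t(x,y)=\bP^x(X_t=y)/\mu_y$. Since $\sL$ is bounded,
\begin{equation}\label{small}
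 \lim_{t\downarrow0}\frac{p_t(x,y)}t=\frac{J(x,y)}{\mu_x\mu_y},
 \qquad x\ne y.
\end{equation}
We write $\tau_A$ for the exit time from $A$, and $P^A_t$, $p^A_t$ for the
semigroup and kernel of $X$ killed at $\tau_A$; these are zero off $A$.
The conditions to be compared are as follows. Here $\al>0$.

\med{\it 1. Volume growth.} VD holds if $V(x,2r)\le CV(x,r)$ for all $x$ and
all $r>0$. In that case there is $\nu>0$ such that
\begin{equation}\label{vd}
 V(x,R)\le C(R/r)^\nu\, V(y,r),\qquad 0<r\le R,\quad y\in B(x,R).
\end{equation}
We often use this without comment. The condition $V(d)$ of \cite{BBK}, that
$V(x,r)\asymp r^d$ for $r\ge1$, implies VD. In any graph,
\begin{equation}\label{geo}
 B(x_0,r)\cap B(x,s)\ \hbox{ contains a ball of radius $s/2$, if
 $x\in B(x_0,r)$ and $s\le r$.}
\end{equation}
Its center is found by taking $\lfloor s/2\rfloor$ steps along a geodesic
from $x$ to $x_0$, stopping if $x_0$ is reached.

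\med{\it 2. Heat kernel bounds.} HKP$(\al)$ holds if for all $t>0$ and
$x,y\in G$
\[
 p_t(x,y)\asymp \frac1{V(x,t^{1/\al})}\wedge
 \frac{t}{V(x,d(x,y))\,d(x,y)^\al}.
\]
The upper and lower halves are called UHKP$(\al)$ and LHKP$(\al)$. We say
NDLB$(\al)$ holds if for each $\theta\in(0,1)$ there is $c_\theta>0$ such
that, for all $x_0\in G$ and $R>0$,
\begin{equation}\label{ndlb}
 p^{B(x_0,R)}_t(x,y)\ge\frac{c_\theta}{V(x_0,R)},\qquad
 x,y\in B(x_0,R/2),\quad \theta R^\al\le t\le R^\al/\theta .
\end{equation}

\med{\it 3. Harnack inequalities.} Let $I$ be an open interval and $A$ a
finite set. A function $u\ge0$ on $I\times G$ is {\sl caloric} on $I\times A$
if, for each $x\in A$, $u(\cdot,x)$ is locally absolutely continuous and
$\partial_tu(t,x)=\sL u(t,x)$ for a.e.\ $t$. This is the weak sense of
\cite{BBK}, and the values of $u$ off $A$ may be discontinuous in $t$.
Variation of constants in this finite linear system gives, for $s<t$ and
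$x\in A$,
\begin{equation}\label{duh}
 u(t,x)=\sum_{z\in A}p^A_{t-s}(x,z)u(s,z)\mu_z
 +\int_s^t\sum_{z\in A}p^A_{t-\sigma}(x,z)
 \sum_{y\notin A}J(z,y)u(\sigma,y)\,d\sigma .
\end{equation}
PHI$(\al)$ holds if for each $\lam\in(0,1]$ there is $C_P(\lam)$ with the
following property. If $R>0$, $T=\lam R^\al$, and $u\ge0$ is caloric on
$(0,T)\times B(x_0,R)$ and continuous at time $T$, then
\[
 \sup_{Q_-}u\le C_P(\lam)\inf_{Q_+}u,
\]
where $Q_-=[T/4,T/2]\times B(x_0,R/2)$ and $Q_+=[3T/4,T]\times B(x_0,R/2)$.
EHI holds if $\sup_{B(x_0,R)}h\le C\inf_{B(x_0,R)}h$ whenever $h\ge0$ on $G$
and $\sL h=0$ on $B(x_0,2R)$.

\med{\it 4. Jump kernel.} J$(\al)$ holds if
\[
 J(x,y)\asymp\frac{\mu_x\mu_y}{V(x,d(x,y))\,d(x,y)^\al},\qquad x\ne y .
\]
Its two halves are UJ$(\al)$ and LJ$(\al)$. UJS holds if
\begin{equation}\label{ujs}
 J(x,y)\le\frac{C\mu_x}{V(x,r)}\sum_{x'\in B(x,r)}J(x',y),
 \qquad 0<r\le\tfrac12d(x,y).
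\end{equation}
LJS holds if the reverse of \eqref{ujs} is true, with a constant $c>0$, and
also
\begin{equation}\label{nd}
 J(x,y)\ge c>0\quad\hbox{whenever } x\sim y .
\end{equation}

\med{\it 5. Exit times.} $E_\al$ holds if $\bE^x\tau_{B(x,r)}\asymp r^\al$
for $r\ge1$.

\med{\it 6. Poincar\'e inequalities.} For finite $A$ let $f_A$ be the
$\mu$-mean of $f$ on $A$, and put
$\sE_A(f)=\sum_{x,y\in A}(f(x)-f(y))^2J(x,y)$ and
\begin{equation}\label{var}
 \Var_A(f)=\sum_{x\in A}(f(x)-f_A)^2\mu_x
 =\frac1{2\mu(A)}\sum_{x,y\in A}(f(x)-f(y))^2\mu_x\mu_y .
\end{equation}
PI$(\al)$ holds if $\Var_{B(x,R)}(f)\le CR^\al\sE_{B(x,R)}(f)$ for all $x$,
$f$ and $R\ge1$. We also need the slightly weaker condition PI$^+(\al)$:
\[
 \Var_{B(x,R)}(f)\le CR^\al\,\sE_{B(x,R+1)}(f),\qquad R\ge1 .
\]

\bigskip
The following three results correspond to Theorems 1.4, 1.5 and 1.6 of
\cite{BBK}, with VD in place of $V(d)$.

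\begin{theo}\label{T1}
Let $\al>0$.\\
(a) If HKP$(\al)$ holds, then so does PHI$(\al)$.\\
(b) If PHI$(\al)$ holds, then so do VD, EHI and $E_\al$.
\end{theo}

\begin{theo}\label{T2}
Under VD, and for $0<\al<2$, these three conditions are equivalent:\\
(a) J$(\al)$;\\
(b) HKP$(\al)$;\\
(c) PHI$(\al)$ and LJS.
\end{theo}

\begin{theo}\label{T3}
Under VD, and for $0<\al<2$, these two conditions are equivalent:\\
(a) PHI$(\al)$;\\
(b) UJ$(\al)$, PI$^+(\al)$ and UJS.\\
In particular UJ$(\al)$, PI$(\al)$ and UJS imply PHI$(\al)$. If \eqref{nd}
holds, then (b) is equivalent to the same condition with PI$(\al)$ in place
of PI$^+(\al)$.
\end{theo}

\begin{rem}
1. Theorem 1.6 of \cite{BBK} is stated with PI$(\al)$ and without
\eqref{nd}. In that form the implication (a) $\Rightarrow$ (b) is false, as
we show in Section \ref{S6}. Either adding \eqref{nd} or enlarging the ball
by one step repairs it. (Later work such as \cite{CKW2} uses a weak
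Poincar\'e inequality and is not affected.)

2. As in \cite{BBK}, (b) $\Rightarrow$ (c) in Theorem \ref{T2} and
(a) $\Rightarrow$ (b) in Theorem \ref{T3} hold for all $\al>0$. These two
implications, and (c) $\Rightarrow$ (a) in Theorem \ref{T2}, need no volume
hypothesis.
\end{rem}

Section \ref{S2} proves NDLB$(\al)$, and Section \ref{S3} deduces the Harnack
inequality from it. Section \ref{S4} treats the converse direction. Section
\ref{S5} adds the lower bounds needed for Theorem \ref{T2} and assembles the
three theorems. No result from the literature is used in the proofs, but many
of the ideas have earlier sources, and these are credited in each section.

The letters $c,C$ denote positive constants which depend only on $\al$,
$C_J$, $C_M$ and the constants in the hypotheses in force. Any further
dependence is shown by a subscript, as in $c_\theta$.

\section{The killed heat kernel}\label{S2}

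We first note that, under VD, it is enough to prove \eqref{ndlb}
\begin{equation}\label{red}
 \hbox{for all sufficiently small $\theta$, and for }
 \theta R^\al\le t\le2\theta R^\al .
\end{equation}
Indeed, any $t\in[\theta R^\al,R^\al/\theta]$ is a sum of at most
$\theta^{-2}$ such times, and we can apply the Chapman--Kolmogorov equation
with the intermediate points restricted to $B(x_0,R/2)$.

Until the end of Proposition \ref{Pnd} we assume VD, UJ$(\al)$, PI$^+(\al)$
and $0<\al<2$. By UJ$(\al)$ and VD, the sum of $J(x,y)$ over
$s<d(x,y)\le2s$ is at most $Cs^{-\al}$. Summing over dyadic $s$, we get for
all $r>0$
\begin{equation}\label{jsum}
 \sum_{y\in B(x,r)}d(x,y)^2J(x,y)\le Cr^{2-\al},\qquad
 \sum_{y\notin B(x,r)}J(x,y)\le Cr^{-\al}.
\end{equation}
Write $|\nabla\vp|^2(z)=\sum_y(\vp(z)-\vp(y))^2J(z,y)$. If $0\le\vp\le1$,
$\vp$ is $(8/R)$-Lipschitz, and $\vp=0$ off $B(x_0,R)$, then \eqref{jsum}
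gives
\begin{equation}\label{cut}
 |\nabla\vp|^2\le CR^{-\al},\qquad
 \sum_z|\nabla\vp|^2(z)=2\sE(\vp,\vp)\le CR^{-\al}V(x_0,R).
\end{equation}

The first lemma is a local form of Nash's $L^2$ bound \cite{Na}.

\begin{lem}\label{Lnash}
Let $B=B(x_0,R)$, $V=\mu(B)$ and $\gamma=\nu/\al$. Then
\[
 V\|p^B_t(x,\cdot)\|_2^2\le C(R^\al/t)^\gamma,\qquad x\in B,\quad 0<t\le R^\al.
\]
\end{lem}

\begin{proof}
Let $f=p^B_t(x,\cdot)$ and $0<r\le R$. Take a maximal set of points
$z_i\in B$ at mutual distances greater than $r$. The balls $B_i=B(z_i,r)$
cover $B$, and by VD the balls $B(z_i,2r)$ have bounded overlap. We have
$\Var_{B_i}(f)\le Cr^\al\sE_{B(z_i,2r)}(f)$; for $r<1$ the left side is zero.
Since $\|f\|_1\le1$,
\[
 \|f\|_2^2\le\sum_i\Big(\Var_{B_i}(f)+\frac{\|f1_{B_i}\|_1^2}{\mu(B_i)}\Big)
 \le Cr^\al\sE(f,f)+\frac{C(R/r)^\nu}V .
\]
The function $N(t)=V\|f\|_2^2$ has $N'=-2V\sE(f,f)$. Hence
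$N\le-C_1r^\al N'+C(R/r)^\nu$ for some $C_1\ge1$. Taking
$r^\al=t/(C_1(\gamma+1))$ gives $(t^{\gamma+1}N)'\le CR^{\al\gamma}$. Now
integrate from $0$.
\end{proof}

Next we show that the walk is unlikely to leave a ball quickly. Controlling
displacement by entropy is also an idea of Nash \cite{Na}; it was applied to
truncated jump processes in \cite{XKW}. We use a regularized entropy of the
killed kernel, which gives the exit time directly and needs no truncation.

\begin{lem}\label{Lexit}
For $R>0$ and $0<s\le1$ we have
$\bP^x(\tau_{B(x,R)}\le sR^\al)\le Cs^{1/4}$.
\end{lem}

\begin{proof}
Let $B=B(x,R)$, $V=\mu(B)$, $f=p^B_{sR^\al}(x,\cdot)$, $v=1+Vf$ and
$\vp=(1-d(x,\cdot)/R)_+$. Define
\[
 m(s)=\la f,\vp\ra,\qquad
 h(s)=\frac1V\sum_{z\in B}(v\log v-v+1)(z)\,\mu_z .
\]
Then $m(0)=1$ and $m(s)\le\bP^x(\tau_B>sR^\al)$. Since
$0\le v\log v-v+1\le(v-1)\log v$, Jensen's inequality for the subprobability
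measure $f\mu$ and Lemma \ref{Lnash} give
\[
 0\le h(s)\le\la f,\log(1+Vf)\ra\le\log(1+V\|f\|_2^2)\le Cs^{-1/4}.
\]
Both $\vp$ and $\log v$ vanish off $B$, so
\[
 -m'=R^\al V^{-1}\sE(v,\vp),\qquad -h'=R^\al V^{-1}\sE(v,\log v).
\]
For $a,b>0$ we have $(a-b)^2\le(a+b)(a-b)(\log a-\log b)$. So by
Cauchy--Schwarz and \eqref{cut},
\[
 \sE(v,\vp)^2\le\sE(v,\log v)\sum_z(1+Vf(z))|\nabla\vp|^2(z)
 \le CVR^{-\al}\sE(v,\log v).
\]
Thus $|m'|\le C(-h')^{1/2}\le C(s^{-1/2}-s^{1/2}h')$. Integrating by parts
and using $h\ge0$,
\[
 1-m(s)\le C\int_0^s\sigma^{-1/2}(1+h(\sigma))\,d\sigma\le Cs^{1/4}.
 \qedhere
\]
\end{proof}

The third step uses the logarithm of a solution as in Moser \cite{Mo} and
Kruzhkov \cite{Kr}; see \cite{DKP} for a non-local version. It shows only
that $p^B_t(x,z)$ is not small for {\sl most} $(t,z)$. This is enough,
because two such sets overlap and we can finish, as in \cite{Na,FS}, with the
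Chapman--Kolmogorov equation. For this reason no weighted Poincar\'e
inequality is required.

\begin{pro}\label{Pnd}
Let $0<\al<2$. Then VD, UJ$(\al)$ and PI$^+(\al)$ imply NDLB$(\al)$.
\end{pro}

\begin{proof}
We check \eqref{red}. Let $B=B(x_0,R)$, $V=\mu(B)$,
$T\in[\theta R^\al,2\theta R^\al]$ and $I=[T/4,3T/4]$. If $R<2$ then
$B(x_0,R/2)=\{x_0\}$, and $p^B_T(x_0,x_0)\ge e^{-C_JC_MT}/V$ suffices. So let
$R\ge2$, and put
\[
 n=\lfloor R/2\rfloor+\lfloor R/4\rfloor,\qquad
 A=B(x_0,n),\qquad A^+=B(x_0,n+1).
\]
As $\lfloor R\rfloor-n\ge\lfloor R\rfloor/4\ge R/8$, the function
$\vp=(1-8d(\cdot,A^+)/R)_+$ equals $1$ on $A^+$ and $0$ off $B$. Let $\pi$ be
$\mu$ restricted to $A$ and normalized to have mass $1$.

Fix $x\in B(x_0,R/2)$ and put $u_t=Vp^B_t(x,\cdot)$. Since
$B(x,R/4)\subset A$, Lemma \ref{Lexit} shows that $\int u_t\,d\pi\ge1/2$ for
$t\in I$, provided $\theta$ is small. Lemma \ref{Lnash} gives
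$\int u_t^2\,d\pi\le C_\theta$. By Cauchy--Schwarz,
\begin{equation}\label{pz}
 \pi(u_t\ge1/4)\ge c_\theta,\qquad t\in I .
\end{equation}

Let $0<\delta<1/8$, $v_t=u_t+\delta$ and $w_t=\log(v_t/\delta)$. We use the
identity behind the ground state representation (see \cite{FrS}): for
$a,b>0$,
\[
 -(a-b)\Big(\frac{\xi^2}a-\frac{\zeta^2}b\Big)
 =\Big(\xi\sqrt{b/a}-\zeta\sqrt{a/b}\Big)^2-(\xi-\zeta)^2 .
\]
When $\xi=\zeta=1$ the first square on the right is at least
$(\log a-\log b)^2$. Applying this to the values of $v_t$ and $\vp$ at each
pair of points,
\[
 \frac d{dt}\la\vp^2,w_t\ra=-\sE(v_t,\vp^2/v_t)
 \ge\tfrac12\sE_{A^+}(w_t)-\sE(\vp,\vp).
\]
By Jensen's inequality $0\le\la\vp^2,w_t\ra\le V\log(1+1/\delta)$. Integrate
over $I$, and use \eqref{cut} and PI$^+(\al)$, to get
\[
 \int_I\Var_A(w_t)\,dt\le CR^\al V\log(1/\delta).
\]
Now $w_t\le\log2$ where $u_t\le\delta$, while $w_t\ge\log(1/(4\delta))$ where
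$u_t\ge1/4$. So \eqref{var} and \eqref{pz} give
$\Var_A(w_t)\ge c_\theta V\pi(u_t\le\delta)\log^2(1/(8\delta))$. Therefore
\[
 \frac1{|I|}\int_I\pi(u_t\le\delta)\,dt
 \le\frac{C_\theta\log(1/\delta)}{\log^2(1/(8\delta))}\le\frac14
\]
for a suitable $\delta=\delta(\theta)$.

The same bound holds for any other starting point $y\in B(x_0,R/2)$, and $I$
is invariant under $t\mapsto T-t$. So $p^B_t(x,z)$ and $p^B_{T-t}(y,z)$ both
exceed $\delta/V$ on at least half of $I\times A$, measured by
$dt\times\mu$. Hence
\[
 p^B_T(x,y)=\frac1{|I|}\int_I\sum_zp^B_t(x,z)p^B_{T-t}(y,z)\mu_z\,dt
 \ge\frac{\delta^2\mu(A)}{2V^2}\ge\frac{c_\theta}V. \qedhere
\]
\end{proof}

For Theorem \ref{T1}(a) we need the same conclusion from HKP$(\al)$. We
follow \cite[Section 2]{BBK}, except that an exit time bound replaces the
chaining used there.

\begin{pro}\label{Phk}
For every $\al>0$, HKP$(\al)$ implies VD, J$(\al)$ and NDLB$(\al)$.
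\end{pro}

\begin{proof}
J$(\al)$ follows from \eqref{small}. With $t=r^\al$,
\[
 \frac C{V(x,2^{1/\al}r)}\ge p_{2t}(x,x)
 \ge\sum_{y\in B(x,r)}p_t(x,y)^2\mu_y\ge\frac c{V(x,r)},
\]
and this gives VD. Summing the upper bound over dyadic annuli shows that
$\bP^z(d(z,X_s)>r/2)\le Cs/r^\al$. If $\tau=\tau_{B(x,r)}\le t$, then one of
$d(x,X_t)$ and $d(X_\tau,X_t)$ exceeds $r/2$. So the strong Markov property
gives $\bP^x(\tau\le t)\le Ct/r^\al$.

Now let $B=B(x_0,R)$, $V=\mu(B)$, $x,y\in B(x_0,R/2)$ and $t=sR^\al$ with
$s\le1$. Then $p_t(x,y)\ge cs/V$. Also $\bP^x(\tau_B\le t)\le Cs$, and
$p_\sigma(z,y)\le Cs/V$ for $z\notin B$, $\sigma\le t$. Hence
\[
 p^B_t(x,y)=p_t(x,y)-\bE^x\big(p_{t-\tau_B}(X_{\tau_B},y);\,\tau_B\le t\big)
 \ge(cs-Cs^2)/V,
\]
which proves \eqref{red}.
\end{proof}

\section{Proof of the Harnack inequality}\label{S3}

In this section $\al>0$ is arbitrary, and we assume VD, NDLB$(\al)$ and UJS.
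That conditions of this kind imply PHI$(\al)$ is known from \cite{CKW2}, and
the use of UJS to average long jumps comes from \cite{BBK}. Our proof uses no
upper bound on $p_t$ or on $J$. It shows that a value of $u$ which is nearly
a local maximum spreads to a ball, and then finds such a value by maximizing
$u$ against a weight, a device familiar from the work of Krylov and Safonov
\cite{KS}.

\begin{lem}\label{Lspread}
There exist $\eta,c>0$ such that the following holds for all $r>0$. Let
$u\ge0$ be caloric on $I\times B(x,4r)$, where
$I\supset[t-r^\al,t+r^\al]$, and suppose that
\[
 u\le(1+\eta)u(t,x)\quad\hbox{on }[t-r^\al,t]\times B(x,4r).
\]
Then $u(t+r^\al,y)\ge c\,u(t,x)$ for all $y\in B(x,2r)$.
\end{lem}

\begin{proof}
Write $M=u(t,x)$, $s=t-r^\al$, $A=B(x,r)$ and $D=B(x,4r)$. Put
\[
 F(\sigma,z)=\sum_{y\notin D}J(z,y)u(\sigma,y),\qquad
 S=\frac1{V(x,r)}\sum_{z\in B(x,2r)}
 \Big(u(s,z)\mu_z+\int_s^tF(\sigma,z)\,d\sigma\Big).
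\]
Apply \eqref{duh} in $D$, from time $s$ to time $t+r^\al$, and discard the
integral over $(t,t+r^\al)$. By NDLB$(\al)$ we get $u(t+r^\al,y)\ge cS$ for
$y\in B(x,2r)$. It remains to show that $S\ge cM$.

By linearity \eqref{duh} also holds for $g=(1+\eta)M-u$, and we apply it in
$A$ from $s$ to $t$. On $[s,t]$ we have $g\ge0$ in $D$ and $g\ge-u$
everywhere. By NDLB$(\al)$ there is $c_1>0$ with
$p^A_{r^\al}(x,z)\ge c_1/V(x,r/2)$ for $z\in B(x,r/2)$. Also
$\sum_zp^A_\sigma(x,z)\le C_M$. Therefore
\[
 \eta M=g(t,x)\ge\frac{c_1}{V(x,r/2)}\sum_{z\in B(x,r/2)}(M-u(s,z))\mu_z
 -C_M\int_s^t\max_{z\in A}F(\sigma,z)\,d\sigma .
\]
If $z\in A$ and $y\notin D$ then $d(z,y)>3r$, so UJS with radius $r$ gives
\[
 \max_{z\in A}F(\sigma,z)\le\frac C{V(x,r)}\sum_{z'\in B(x,2r)}F(\sigma,z').
\]
Thus $\eta M\ge c_1M-CS$, and we take $\eta=c_1/2$.
\end{proof}

\begin{pro}\label{Pphi}
For every $\al>0$, VD, NDLB$(\al)$ and UJS imply PHI$(\al)$.
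\end{pro}

\begin{proof}
Let $B=B(x_0,R)$, $V=\mu(B)$, $T=\lam R^\al$, and let $u$ be as in the
definition of PHI$(\al)$. Fix $(t_1,x_1)\in Q_-$ and $(t_2,x_2)\in Q_+$. We
may assume $u(t_1,x_1)>0$. Put $\rho_0=(R/4)\wedge(T/8)^{1/\al}$. On the
compact set $K=[t_1-\rho_0^\al,t_1]\times B(x_1,\rho_0)$ define
\[
 \rho(s,z)=\big(\rho_0-d(x_1,z)\big)\wedge\big(s-t_1+\rho_0^\al\big)^{1/\al}.
\]
Let $(t,x)$ maximize $\rho^\nu u$ on $K$, and write $\rho_*=\rho(t,x)$. Then
\begin{equation}\label{pick}
 \rho_*^\nu\,u(t,x)\ge\rho_0^\nu\,u(t_1,x_1)>0 .
\end{equation}
Choose $\eps\in(0,1/4)$ so small that
$\kappa=(1-4\eps)\wedge(1-\eps^\al)^{1/\al}$ satisfies
$\kappa^{-\nu}\le1+\eta$, and set $r=\eps\rho_*$. The box
$[t-r^\al,t]\times B(x,4r)$ lies in $K$, and $\rho\ge\kappa\rho_*$ on it. So
$u\le(1+\eta)u(t,x)$ there. As $[t-r^\al,t+r^\al]\subset[T/8,5T/8]$, Lemma
\ref{Lspread} applies, and
\begin{equation}\label{spread}
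 u(t+r^\al,\cdot)\ge c\,u(t,x)\quad\hbox{on }B(x,2r)\subset B(x_1,R/4).
\end{equation}

Let $\sigma=t_2-t-r^\al\in[T/8,T]$ and $W=B(x_0,R/2)\cap B(x_1,R/4)$. By
\eqref{geo}, $\mu(W)\ge cV$. So for $y\in B(x_1,R/4)$, two uses of
NDLB$(\al)$ give
\[
 p^B_\sigma(x_2,y)\ge\sum_{z\in W}p^B_{\sigma/2}(x_2,z)\,
 p^{B(x_1,R/2)}_{\sigma/2}(z,y)\mu_z\ge c_\lam/V .
\]
Combining this with \eqref{duh} in $B$, \eqref{spread}, \eqref{vd} and
\eqref{pick},
\[
 u(t_2,x_2)\ge c_\lam\frac{V(x,2r)}Vu(t,x)
 \ge c_\lam\Big(\frac{\eps\rho_*}R\Big)^\nu u(t,x)
 \ge c_\lam\Big(\frac{\eps\rho_0}R\Big)^\nu u(t_1,x_1).
\]
Since $\rho_0/R$ depends only on $\lam$ and $\al$, the proof is complete.
\end{proof}

\section{Consequences of PHI$(\al)$}\label{S4}

Here $\al>0$ and the only assumption is PHI$(\al)$. We use it in the
following form. If $T=\lam R^\al$ and $u\ge0$ is caloric on
$(t-T/2,\infty)\times B(x_0,R)$, then
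\begin{equation}\label{step}
 u(t,x)\le C_P(\lam)\,u(t+T/2,y),\qquad x,y\in B(x_0,R/2).
\end{equation}
Unless we say otherwise, $\lam=1$.

Two caloric functions can be joined at a given time as long as they agree
{\sl in the ball} at that time, since the values outside the ball are free to
jump. Such exterior values already appear in \cite[Proposition 4.7]{BBK}.
With this remark the classical extension argument for diffusions
\cite{SC} works for jump processes too, and the iteration in
\cite[Theorem 4.2]{BBK} is not needed.

\begin{lem}\label{Lbasic}
Let $B=B(x_0,R)$, $T=R^\al$, $x,y\in B(x_0,R/2)$ and $z\in G$. Then
\[
 \hbox{(a) }\bP^x(\tau_B>T/2)\ge c,\qquad
 \hbox{(b) }p^B_{2T}(x,y)\ge\frac c{\mu(B)},\qquad
 \hbox{(c) }p_T(x_0,z)\le\frac C{V(x_0,2R)} .
\]
Moreover VD, EHI and $E_\al$ hold.
\end{lem}

\begin{proof}
Let $u(t,\cdot)=1$ on $G$ for $t\le0$, and $u(t,\cdot)=P^B_t1_B$ for $t>0$.
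Then $u$ is caloric on $\bR\times B$, and \eqref{step} with $t=0$ is (a). By
(a) and Cauchy--Schwarz,
\begin{equation}\label{diag}
 p^B_T(x_0,x_0)=\|p^B_{T/2}(x_0,\cdot)\|_2^2\ge c/\mu(B).
\end{equation}
Using \eqref{step} once in each variable,
$p^B_T(x_0,x_0)\le Cp^B_{3T/2}(x_0,y)\le Cp^B_{2T}(x,y)$, which gives (b).
With radius $4R$ and $\lam=4^{-\al}$, \eqref{step} gives
$p_T(x_0,z)\le Cp_{3T/2}(z',z)$ for $z'\in B(x_0,2R)$. Averaging over $z'$
proves (c).

Comparing (c) with \eqref{diag} gives VD. EHI is \eqref{step} for functions
that do not depend on $t$. The lower bound in $E_\al$ follows from (a). For
the upper bound let $r\ge1$, and choose $y_0$ with $2r<d(x_0,y_0)\le3r$. The
ball $B(y_0,r)$ lies in $B(x_0,4r)\setminus B(x_0,r)$. By (b) with $R=8r$,
from any point of $B(x_0,r)$ the walk is in $B(y_0,r)$ at time $2(8r)^\al$
with probability at least $c$. The Markov property then gives
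$\bE^{x_0}\tau_{B(x_0,r)}\le Cr^\al$.
\end{proof}

The next lemma is a mean value inequality without a time lag. Estimates in
this spirit were proved in $\bR^d$, by other means, by Liao and Weidner
\cite{LW}.

\begin{lem}\label{Lmv}
Let $f\ge0$ be bounded and vanish on $B=B(x,r)$. Then for all $t>0$,
\[
 P_tf(x)\le\frac C{\mu(B)}\la P_tf,1_B\ra .
\]
\end{lem}

\begin{proof}
Define $u(s,\cdot)$ to be $0$ for $s<0$, $P_sf$ for $0\le s\le t$, and
$P^B_{s-t}(P_tf)$ for $s>t$. This function is caloric on $\bR\times B$. By
\eqref{step}, averaged over $y\in B(x,r/2)$,
\[
 V(x,r/2)\,P_tf(x)\le C\|P^B_{r^\al/2}(P_tf)\|_1\le C\la P_tf,1_B\ra .
\]
Now use VD.
\end{proof}

This one inequality yields all the upper bounds. (For another proof that the
Harnack inequality implies the heat kernel upper bound, see \cite{CKW2}.)

\begin{pro}\label{Pup}
PHI$(\al)$ implies UJS, UHKP$(\al)$ and UJ$(\al)$.
\end{pro}

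\begin{proof}
For $r<d(x,y)$, Lemma \ref{Lmv} with $f=1_{\{y\}}/\mu_y$ gives
\begin{equation}\label{pmv}
 p_t(x,y)\le\frac C{V(x,r)}\sum_{z\in B(x,r)}p_t(z,y)\mu_z .
\end{equation}
Dividing by $t$ and letting $t\to0$, we obtain UJS from \eqref{small}.

Now let $x\ne y$, $r=d(x,y)/4$, $A=B(x,r)$, $A'=B(y,r)$ and $B=B(x,2r)$. The
sum in \eqref{pmv} is $P_t1_A(y)$, so a second use of Lemma \ref{Lmv} gives
\[
 p_t(x,y)\le\frac C{\mu(A)\mu(A')}\la1_A,P_t1_{A'}\ra .
\]
Let $s=(2r)^\al/2$. By Lemma \ref{Lbasic}(a), $1_A\le CP^B_s1_B$. As $A'$ and
$B$ are disjoint, $P_t1_{A'}\le1-P^B_t1_B$ on $B$. The function
$q(t)=\la1_B,P^B_t1_B\ra$ is a positive combination of exponentials, so it is
positive and convex. Hence
\[
 \la1_A,P_t1_{A'}\ra\le C\big(q(s)-q(s+t)\big)
 \le\frac{Ct}s\big(q(0)-q(s)\big)\le\frac{Ct\mu(B)}s .
\]
By VD, $p_t(x,y)\le Ct/(r^\al V(x,4r))$. Together with Lemma \ref{Lbasic}(c)
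this is UHKP$(\al)$, and UJ$(\al)$ follows from \eqref{small}.
\end{proof}

Finally we turn to the Poincar\'e inequality. The first step below is
standard (see \cite{SC}). The second is a version of Jerison's theorem
\cite{Je,HK}; an $\ell^2$ chain argument of the same kind is used for nearest
neighbor walks in \cite{DLZ}.

\begin{lem}\label{Lpi}
PHI$(\al)$ implies PI$^+(\al)$. Also, VD, PI$^+(\al)$ and \eqref{nd} imply
PI$(\al)$.
\end{lem}

\begin{proof}
Let $D=B(x,2r)$, and let $\bar P_t$, $\bar p_t$ belong to the chain on $D$
obtained by suppressing all jumps out of $D$. Then $\bar p_t\ge p^D_t$, and by
the spectral theorem
\[
 \sum_{y,z\in D}\bar p_t(y,z)(f(y)-f(z))^2\mu_y\mu_z
 =2\la f,f-\bar P_tf\ra_{L^2(D)}\le t\,\sE_D(f).
\]
Taking $t=2(2r)^\al$ and using Lemma \ref{Lbasic}(b) and \eqref{var},
\begin{equation}\label{wpi}
 \Var_{B(x,r)}(f)\le Cr^\al\sE_{B(x,2r)}(f).
\end{equation}

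Let $n\ge1$ be an integer, $B=B(x_0,n)$ and $B^+=B(x_0,n+1)$. Put
$g(y)=1_{B^+}(y)\sum_{y'\in B^+}(f(y)-f(y'))^2J(y,y')$, so that
$\sum_yg(y)=\sE_{B^+}(f)$. Let $j_k=\lfloor2^{-k}n\rfloor$ and
$r_k=(j_k+1)/2$ for $0\le k\le K$, where $K$ is the first index with $j_K=0$.
For each $z\in B$ fix a geodesic from $z$ to $x_0$. Let $z_k$ be the point
reached after $j_k$ steps along it, stopping at $x_0$, and let
$D_k=B(z_k,r_k)$. Then $D_K=\{z\}$, the ball $D_0$ does not depend on $z$, and
\[
 B(z_k,2r_k)\subset B^+\cap B(z,4r_k),\qquad z_{k+1}\in D_k,\qquad
 r_k/2\le r_{k+1}\le r_k .
\]
By \eqref{geo} and VD, $D_k\cap D_{k+1}$ has measure comparable to that of
$D_k$ and of $D_{k+1}$. So if $a_k(z)=(\Var_{D_k}(f)/\mu(D_k))^{1/2}$, then
$|f_{D_k}-f_{D_{k+1}}|\le C(a_k(z)+a_{k+1}(z))$, and $a_K=0$. By \eqref{wpi},
\[
 a_k(z)^2\le\frac{Cr_k^\al}{V(z,r_k)}\sum_{y\in B(z,4r_k)}g(y),
 \qquad\hbox{and so}\qquad \|a_k1_B\|_2^2\le Cr_k^\al\sE_{B^+}(f).
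\]
Since $r_k\le2^{-k}n$ for $k<K$, the triangle inequality gives
\[
 \Var_B(f)^{1/2}\le\|(f-f_{D_0})1_B\|_2\le C\sum_{k<K}\|a_k1_B\|_2
 \le Cn^{\al/2}\sE_{B^+}(f)^{1/2}.
\]
This is PI$^+(\al)$.

For the last assertion let $B^-=B(x_0,n-1)$, and give each
$z\in B\setminus B^-$ a neighbor $z'\in B^-$. Vertex degrees are bounded by
VD, so
\[
 \Var_B(f)\le C\Var_{B^-}(f)+C\sum_{z\in B\setminus B^-}(f(z)-f(z'))^2 .
\]
By PI$^+(\al)$ and \eqref{nd}, both terms are at most $Cn^\al\sE_B(f)$.
\end{proof}

\section{Off-diagonal lower bounds}\label{S5}

The first two lemmas are routine.

\begin{lem}\label{LJ}
VD and J$(\al)$ imply UJS, LJS and PI$(\al)$.
\end{lem}

\begin{proof}
We have $J(x',y)\asymp J(x,y)$ when $d(x,x')\le d(x,y)/2$, and
$J(x,y)\asymp1$ when $x\sim y$. This gives UJS and LJS. For distinct
$x,y\in B(x_0,R)$ we have $J(x,y)\ge c\mu_x\mu_y/(R^\al V(x_0,R))$, so
PI$(\al)$ follows from \eqref{var}.
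\end{proof}

\begin{lem}\label{Llow}
VD, NDLB$(\al)$ and LJ$(\al)$ imply LHKP$(\al)$.
\end{lem}

\begin{proof}
Let $r=d(x,y)$. If $t\ge r^\al$, apply NDLB$(\al)$ in $B(x,2t^{1/\al})$. If
$t<r^\al$, let $A=B(x,r/3)$ and $A'=B(y,r/3)$. Apply \eqref{duh} in $A$ to
$p_t(\cdot,y)$, and keep only the jumps into $A'$. By LJ$(\al)$,
\[
 p_t(x,y)\ge\frac c{r^\al V(x,r)}
 \int_0^t\bP^x(\tau_A>t-\sigma)\,\bP^y(X_\sigma\in A')\,d\sigma .
\]
The two probabilities are at least $\bP^x(\tau_A>r^\al)$ and
$\bP^y(\tau_{A'}>r^\al)$, and these are bounded below by NDLB$(\al)$ and VD.
\end{proof}

The next lemma follows the plan of \cite[Section 5]{BBK}: we find one large
value of $J$, and compare it with the others through a distant point.

\begin{lem}\label{LLJ}
Let $0<\al<2$. Then VD, UJ$(\al)$, PI$^+(\al)$, UJS and LJS imply LJ$(\al)$.
\end{lem}

\begin{proof}
Let $r=d(x_0,y_0)\ge1$ and $V=V(x_0,r)$. For $\delta\in(0,1)$, call $(x,y)$ a
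{\sl long pair} if $x,y\in B(x_0,3r)$ and $d(x,y)>\delta r$. Let $J_*$ be the
largest value of $J$ on long pairs. The function $f=d(x_0,\cdot)$ is at most
$r/4$ on $B(x_0,r/4)$ and at least $3r/4$ on $B(y_0,r/4)$. So \eqref{var},
PI$^+(\al)$ and \eqref{jsum} give
\[
 cr^2V\le\Var_{B(x_0,2r)}(f)\le Cr^\al\sE_{B(x_0,3r)}(f)
 \le Cr^\al V\big((\delta r)^{2-\al}+r^2VJ_*\big).
\]
Fixing $\delta$ small, we get $J_*\ge c/(r^\al V)$. As $(x_0,y_0)$ is a long
pair, it remains to show that all long pairs have comparable values of $J$.

We claim that
\begin{equation}\label{js}
 J(x',y)\le CJ(x,y)\qquad\hbox{if $x\ne y$ and }
 d(x,x')\le1\vee\tfrac14d(x,y).
\end{equation}
If $d(x,x')\le s=d(x,y)/4$, use UJS on $B(x',s)$ and then LJS on $B(x,2s)$.
If $x\sim x'$, use LJS on $B(x,1)$ when $d(x,y)\ge2$, and use \eqref{nd} and
$J\le C_J$ when $x\sim y$. This proves \eqref{js}.

Consider a path of length at most $7r$ which stays at distance at least
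$\delta r/2$ from a point $y$. We can cut it into a bounded number of pieces
of length at most $1\vee\lfloor\delta r/8\rfloor$. So by \eqref{js} the values
of $J(\cdot,y)$ at its two ends are comparable.

Fix $w$ with $d(x_0,w)=4r$. Let $(x,y)$ be a long pair, labeled so that
$d(y,w)\le d(x,w)$. If $z$ lies on a geodesic from $y$ to $w$, then
\[
 d(x,z)\ge d(x,w)-d(z,w)\ge d(y,z),\qquad d(x,z)\ge d(x,y)-d(y,z).
\]
Adding these gives $d(x,z)\ge\delta r/2$. Hence $J(x,y)\asymp J(x,w)$. A
geodesic from $x$ to $x_0$ stays at distance at least $r$ from $w$, so
$J(x,w)\asymp J(x_0,w)$. The last quantity does not depend on the pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(b) $\Rightarrow$ (a) is Proposition \ref{Pnd} followed by Proposition
\ref{Pphi}. (a) $\Rightarrow$ (b) is Proposition \ref{Pup} and Lemma
\ref{Lpi}. The statements about PI$(\al)$ follow from Lemma \ref{Lpi} and the
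trivial implication PI$(\al)\Rightarrow$ PI$^+(\al)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Phk} and Lemma \ref{LJ}, HKP$(\al)$ gives VD,
NDLB$(\al)$ and UJS. So (a) follows from Proposition \ref{Pphi}. Part (b) is
contained in Lemma \ref{Lbasic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) $\Rightarrow$ (b). Lemma \ref{LJ} and Propositions \ref{Pnd} and
\ref{Pphi} give NDLB$(\al)$ and PHI$(\al)$. The upper bound is then
Proposition \ref{Pup}, and the lower bound is Lemma \ref{Llow}.

(b) $\Rightarrow$ (c). Theorem \ref{T1}(a) gives PHI$(\al)$, and LJS follows
from Proposition \ref{Phk} and Lemma \ref{LJ}.

(c) $\Rightarrow$ (a). Section \ref{S4} gives VD, UJ$(\al)$, UJS and
PI$^+(\al)$, so Lemma \ref{LLJ} applies.
\end{proof}

\section{A counterexample}\label{S6}

{\sl PHI$(\al)$ and $V(d)$ do not imply PI$(\al)$.}

\smallskip
Let $G=\bZ$, $\mu_x=1$, $0<\al<2$, and $J_0(x,y)=|x-y|^{-1-\al}$ for
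$x\ne y$. Define $J$ by setting $J(0,y)=J(y,0)=0$ for all $y<0$, and $J=J_0$
on all other pairs. The standing assumptions and $V(1)$ hold. For each
$n\ge1$ the point $0$ has no jumps into the ball $B=B(-n,n)=[-2n,0]$. So
$f=1_{\{0\}}$ has $\sE_B(f)=0<\Var_B(f)$, and PI$(\al)$ fails at every scale.

To see that PHI$(\al)$ holds we check condition (b) of Theorem \ref{T3}.
UJ$(\al)$ is clear. For UJS, suppose $J(x,y)>0$ and $r\le|x-y|/2$. If $y=0$
then all points of $B(x,r)$ are positive. If $y\ne0$ then $J(x',y)$ can differ
from $J_0(x',y)$ only at $x'=0$, and does not differ at $x'=x$. In both cases
$J(x',y)=J_0(x',y)\ge cJ(x,y)$ for at least half of the points
$x'\in B(x,r)$, which gives UJS.

Finally, $J_0$ satisfies PI$(\al)$ by Lemma \ref{LJ}. If $0\notin B(x,R)$,
then $J=J_0$ on this ball. If $0\in B(x,R)$, then $1\in B(x,R+1)$, and for
$y<0$
\[
 (f(0)-f(y))^2J_0(0,y)\le2|y|^{-1-\al}(f(0)-f(1))^2J(0,1)
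 +2^{2+\al}(f(1)-f(y))^2J(1,y).
\]
Summing over the negative $y\in B(x,R)$ shows that the $J_0$-energy of $f$ on
$B(x,R)$ is at most $C\sE_{B(x,R+1)}(f)$. Thus $J$ satisfies PI$^+(\al)$, and
so PHI$(\al)$ holds.

\end{document}
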